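\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title[]{Finite lists and aligned Fox reimbedding in arbitrary closed orientable $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox's reimbedding theorem has a version in every closed orientable $3$-manifold $N$: each compact connected submanifold of $N$ is the complement of handlebodies in one of finitely many closed manifolds, which depend only on $N$. The imbedding can be aligned with any $\bdd$-connected sum decomposition of the submanifold, whether or not its boundary is connected. The length of the list is at most exponential in the size of a triangulation of $N$, and this order of growth is attained. In contrast, the Heegaard genera of its members admit no bound in terms of the Heegaard genus of $N$.
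\end{abstract}

\maketitle

\section{Introduction}

A compact connected $3$-manifold is a {\em handlebody complement} in a closed manifold $P$ if it is homeomorphic to the closed complement of a disjoint union of handlebodies in $P$. Fox \cite{F} proved that every compact connected $3$-submanifold of $S^3$ is a handlebody complement in $S^3$. Scharlemann and Thompson \cite{ST} proved that such a submanifold $M$ of a closed orientable irreducible non-Haken manifold $N$ is a handlebody complement in $S^3$ or in $N$. When $\bdd M$ is connected, they also aligned a full collection of separating disks in $M$ with disks in the complement. Nakamura \cite{N} later allowed $N$ to be arbitrary but restricted $M$, requiring that every knot in $N$ can be isotoped into it.

Here we restrict neither $N$ nor $M$. In Section 2 we show that if $N$ is any closed orientable $3$-manifold, triangulated with $t$ tetrahedra, then the pair $\{S^3,N\}$ can be replaced by a list of at most $(8t+3)^2\,14^t$ closed manifolds, each of Heegaard genus at most $10t+2$ (Theorem \ref{thm:list}). Exponential length and linear genus are both necessary. In Section 3 we show that the same list gives alignment along any collection of separating disks, with no hypothesis on $\bdd M$ (Theorem \ref{thm:align}). We also show that $\{S^3,N\}$ suffices for a class of manifolds strictly larger than the non-Haken ones.

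One would most like to say that a submanifold of a genus $g$ manifold is a handlebody complement in a manifold of genus at most $g$. In Section 4 we show that this fails, even if the second $g$ is replaced by an arbitrary function of $g$ (Theorem \ref{thm:genus}).

All $3$-manifolds are compact and oriented, submanifolds are $3$-dimensional, and a ball counts as a handlebody. The manifold $N$ is always closed and connected.

\section{Complements of handlebodies in closed manifolds}

It will be important to allow disconnected submanifolds.

\begin{defin}
A {\em filling} of a $3$-manifold $M$ is a closed manifold obtained by attaching a handlebody to each component of $\bdd M$ and then taking the connected sum of the resulting components. (The empty manifold has filling $S^3$.) A {\em Fox list} for $N$ is a set of closed manifolds that contains a filling of every submanifold of $N$.
\end{defin}

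So if $M$ is connected, its fillings are the manifolds in which it is a handlebody complement. The first lemma isolates the handle moves used in \cite{F} and \cite{ST}. Call a $1$-handle {\em exceptional} if its ends lie on different boundary components of the same component of the manifold to which it is attached.

\begin{lemma}\label{lem:handles}
Let $P$ be a filling of $M'$.
\begin{enumerate}
\item If $M'$ is obtained from $M$ by attaching a $2$- or $3$-handle, or by discarding a ball component, then $P$ is a filling of $M$.
\item If $M$ is obtained from $M'$ by attaching a $1$-handle, then $P\#(S^1\times S^2)$ is a filling of $M$ if the handle is exceptional, and $P$ is a filling of $M$ if it is not.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing a $2$-handle from $M'$ adds a $1$-handle to the complementary handlebodies, so they remain handlebodies. The rest of (1) is immediate.

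For (2), suppose first that both ends of the handle lie on one component of $\bdd M'$. Imbed the handle along a $\bdd$-parallel arc in the adjacent handlebody. Its complement there is again a handlebody.

Otherwise, remove from the filled components of $M'$ two small balls, each meeting $\bdd M'$ in an equatorial disk, one at each end of the handle. Identify the two boundary spheres, matching the hemispheres that lie in $M'$. This attaches the $1$-handle to $M'$ and replaces two distinct handlebodies by their $\bdd$-connected sum. On the closed manifold it either sums two components or, in the exceptional case, adds a summand $S^1\times S^2$.
\end{proof}

By a {\em simplification} of $M\subset N$ we mean the result of a finite sequence of the following moves: an isotopy; surgery on $\bdd M$ along a disk that meets $\bdd M$ exactly in its boundary, which may be inessential; and deletion of a sphere of $\bdd M$ that bounds a ball with interior disjoint from $\bdd M$. A surgery adds a $2$-handle to $M$ or removes a $1$-handle from it. A deletion adds a $3$-handle or discards a ball.

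\begin{lemma}\label{lem:simplify}
If $M'$ is a simplification of $M\subset N$ and $P$ is a filling of $M'$, then the sum of $P$ with at most $b_1(N)$ copies of $S^1\times S^2$ is a filling of $M$.
\end{lemma}

\begin{proof}
Consider the connected graph with a vertex for each component of $N-\bdd M$ and an edge for each component of $\bdd M$. It is a retract of $N$, so its first Betti number is at most $b_1(N)$. A deletion removes a leaf. Surgery on a curve that is non-separating in $\bdd M$ does not change the graph. Surgery on a separating curve adds one edge and at most one vertex, and it adds no vertex if it removes an exceptional $1$-handle. So at most $b_1(N)$ exceptional handles are removed, and Lemma \ref{lem:handles} applies.
\end{proof}

\begin{lemma}\label{lem:bundle}
An oriented $I$-bundle over a closed connected surface $F$ has filling $S^3$ if $F$ is orientable, and has filling $\RP^3$ or $S^1\times S^2$ if it is not.
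\end{lemma}

\begin{proof}
The standard sphere in $S^3$, projective plane in $\RP^3$, and Klein bottle in $S^1\times S^2$ have as exteriors two balls, a ball, and a solid torus. (The Klein bottle is swept out by a great circle that makes a half turn about a diameter.) Every $F$ is obtained from one of these by adding trivial handles, and this only adds $1$-handles to the exterior.
\end{proof}

The next proof rests on Kneser's observation that all but a few of the pieces cut out by a normal surface are products. We use it in the form of the parallelity bundle (see \cite{La}). Capping off that bundle is akin to the crushing of Jaco and Rubinstein \cite{JR}.

\begin{theorem}\label{thm:list}
Let $N$ be a closed orientable $3$-manifold with a triangulation having $t$ tetrahedra. Then $N$ has a Fox list with at most $(8t+3)^2\,14^t$ members, each of Heegaard genus at most $10t+2$.
\end{theorem}

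\begin{proof}
Let $M\subset N$. The normalization procedure (see \cite[Section 3.3]{M}) turns any closed surface into a possibly empty normal surface by isotopies, disk surgeries and deletions of trivial spheres. So $M$ has a simplification with normal boundary. The dual $1$-skeleton shows that $\pi_1(N)$ has $t+1$ generators. By Lemma \ref{lem:simplify}, at the cost of at most $t+1$ summands $S^1\times S^2$, we may assume that $\bdd M$ is normal.

Add to $\bdd M$ a small linking sphere around each vertex, to get a normal surface $F$ containing triangles of every type. Remove from $M$ those vertex balls that it contains. This does not change its fillings.

Each face of the triangulation now has one central hexagon cut out by $F$. A tetrahedron without quadrilaterals has one {\em central piece}, which meets four hexagons. A tetrahedron with quadrilaterals has two central pieces, each meeting two hexagons. Outside the vertex balls, every other piece of a tetrahedron lies between parallel normal disks, and every other piece of a face lies between parallel normal arcs.

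Pass to the dual handle structure, with $0$-, $1$- and $2$-handles for the tetrahedra, faces and edges. Cutting along $F$ gives a handle structure on $M$. Let $C\subset M$ be the union of the $0$-handles given by central pieces and the $1$-handles given by hexagons. Each remaining handle has the form $D^2\times I$ with $D^2\times\bdd I\subset\bdd M$, and together these form an $I$-bundle $B$. The intersection ${\bf A}=B\cap C$ is the vertical boundary of $B$. It lies in the orientable surface $\bdd C$, so it consists of annuli. It meets the $0$-handles of $C$ in disks and each $1$-handle of $C$ in three strips. Since $C$ has at most $2t$ $1$-handles, there are at most $6t$ annuli.

The pair $(C,{\bf A})$ is determined by recording, for each tetrahedron, which quadrilateral type (if any) is present and which central pieces lie in $M$. It does not depend on the numbers of parallel disks. There are $2+3\cdot4=14$ possibilities for each tetrahedron. Let $C^+$ be $C$ with $2$-handles attached along ${\bf A}$, and fix once and for all a filling $P(C^+)$ for each of these at most $14^t$ manifolds. Each filled component is a component of $C$ together with $2$- and $3$-handles, so $P(C^+)$ has Heegaard genus at most $2t$.

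Let $B^+$ be $B$ with $2$-handles attached along ${\bf A}$. It is an $I$-bundle over a closed surface. Let $M^+$ be $M$ with a $2$-handle attached along each curve of $\bdd{\bf A}$. In $M^+$ the annuli extend to disjoint spheres, and cutting along these spheres and capping with balls gives $C^+\sqcup B^+$. So by Lemma \ref{lem:bundle}, $M^+$ has a filling that is the sum of
\begin{itemize}
\item $P(C^+)$,
\item one copy of $S^3$, $\RP^3$ or $S^1\times S^2$ for each component of $B$, and
\item $b_1(\Delta)$ copies of $S^1\times S^2$, where $\Delta$ is the graph dual to ${\bf A}$ in $M$.
\end{itemize}
By Lemma \ref{lem:handles} this is also a filling of $M$.

It remains to count. Any component of $\Delta$ that has an edge has a vertex coming from $C$. Hence $b_1(\Delta)$ plus the number of components of $B$ meeting ${\bf A}$ is at most the number of edges, which is at most $6t$. Any other component of $B$ contributes $S^3$ unless it is a neighborhood of a closed one-sided surface. Disjoint one-sided surfaces are independent in $H_2(N;\mathbb Z/2)$, so there are at most $t+1$ of these.

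Thus the original $M$ has a filling that is the sum of $P(C^+)$ with at most $8t+2$ manifolds, each $\RP^3$ or $S^1\times S^2$. Both bounds follow.
\end{proof}

The only filling of a punctured $N$ is $N$. So sums of copies of $\RP^3$ show that the bound on genus must be at least linear in $t$. The length of the list must also be exponential.

\begin{prop}\label{prop:sharp}
There are irreducible manifolds $N_k$, triangulated with $O(k)$ tetrahedra, such that any set containing a filling of each connected submanifold of $N_k$ has at least $2^{k-1}$ members.
\end{prop}

\begin{proof}
Fix disjoint cusp neighborhoods in the complement of the Borromean rings. By residual finiteness, the exterior has a finite regular cover $Q$ in which all slopes have length greater than $2\pi$. It has $c\geq3$ boundary tori. By the $2\pi$-theorem (see \cite{BH}), any Dehn filling of one of them has a complete negatively curved metric of finite volume, and so is hyperbolic by Thurston's theorem for Haken manifolds.

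Glue $k$ copies of $Q$ in a row and cap each remaining torus with a figure-eight knot exterior, using a fixed finite set of gluing maps. This is $N_k$. Mark one cap on each copy of $Q$. For $S\subset\{1,\dots,k\}$ let $M_S$ be the closed complement of the marked caps indexed by $S$.

In any filling of $M_S$ the JSJ tree is a path of $k$ vertices with leaves attached. The $i$th vertex has valence $c-1\geq2$ if $i\in S$, and valence $c$ otherwise. So the filling determines $S$ up to reversal.
\end{proof}

\section{Aligned reimbedding with arbitrary boundary}

\begin{defin}
Let $M\subset P$, and let ${\bf D}$ be a collection of disjoint properly imbedded disks in $M$. The imbedding is {\em aligned along ${\bf D}$} if there are disjoint spheres in $P$, one for each $D\in{\bf D}$, meeting $M$ exactly in $D$.
\end{defin}

If $\bdd D$ is essential, its sphere is a reducing sphere for $\bdd M$. The alignment of \cite{ST} is the case in which ${\bf D}$ is a full collection of separating $\bdd$-reducing disks. Here ${\bf D}$ may be prescribed in advance.

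\begin{theorem}\label{thm:align}
Let $N$ be a closed orientable $3$-manifold and let $\mathcal F$ be a Fox list for $N$, for example the finite list of Theorem \ref{thm:list}. Let $M\subset N$ be connected and let ${\bf D}$ be any collection of disjoint separating disks in $M$. Then $M$ imbeds in a member of $\mathcal F$ so that its complement is a union of handlebodies and the imbedding is aligned along ${\bf D}$.
\end{theorem}

\begin{proof}
Cut $M$ along ${\bf D}$ to get $M'\subset N$, and choose a filling $P\in\mathcal F$ of $M'$. The graph dual to ${\bf D}$ is a tree. So when the $1$-handles are restored one at a time, each joins two different components. Restore them as in the proof of Lemma \ref{lem:handles}, using disjoint balls. The result is $M\subset P$ with handlebody complement, and each summing sphere meets $M$ in the cocore of its handle.
\end{proof}

Theorem \ref{thm:align} is strongest when the list is short.

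\begin{theorem}\label{thm:short}
Let $N$ be closed, orientable and irreducible. Suppose that every closed connected orientable incompressible surface of positive genus in $N$ separates $N$ into two pieces, each of which imbeds in $S^3$. Then $\{S^3,N\}$ is a Fox list for $N$.
\end{theorem}

\begin{proof}
We have $b_1(N)=0$, for otherwise $N$ would contain a non-separating sphere or incompressible surface. Given $M\subset N$, compress $\bdd M$ along essential curves until this is no longer possible. By Lemma \ref{lem:simplify} it suffices to fill the resulting $M'$.

By an innermost disk argument, each component of $\bdd M'$ of positive genus is incompressible in $N$. A component of $M'$ with such a boundary component lies on one side of it. It therefore imbeds in $S^3$, and has filling $S^3$ by Fox's theorem.

Any other component is bounded by spheres. It either lies in a ball and has filling $S^3$, or is the complement of disjoint balls and has filling $N$. If there is a component of the last kind, all the others lie in balls, so there is at most one. Thus $S^3$ or $N$ is a filling of $M'$.
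\end{proof}

The hypothesis is vacuous for non-Haken manifolds. It also holds for some Haken manifolds, such as the union of two trefoil exteriors glued so as to interchange meridians and longitudes. Indeed, the boundary slopes of a trefoil are $0$ and one of $\pm6$, and the gluing matches none of these. So an incompressible surface can be isotoped into one of the two exteriors, where it is parallel to the boundary torus.

As in \cite{ST}, call a complement {\em standard} if it is a union of handlebodies, possibly summed with $N$.

\begin{cor}
Let $N$ be as in Theorem \ref{thm:short}, let $M\subset N$ be connected with non-empty, possibly disconnected, boundary, and let ${\bf D}$ be a collection of disjoint separating disks in $M$. Then $M$ reimbeds in $N$ with standard complement, aligned along ${\bf D}$.
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:align} and \ref{thm:short}. If the resulting imbedding is in $S^3$, sum with $N$ at a point of the complement away from the spheres.
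\end{proof}

\section{Complements of handlebodies and Heegaard genus}

A connected graph in a closed orientable surface of genus $g$ imbeds with disk complement in a surface of genus at most $g$ \cite{Y}. There is evidence for a $3$-dimensional analogue. It holds for submanifolds of $S^3$ and of lens spaces by \cite{F} and \cite{ST}. Moreover Li \cite{Li} showed that the exterior of a knot in a homology sphere can be replaced by a solid torus without raising the Heegaard genus of the ambient manifold. Nevertheless we have:

\begin{theorem}\label{thm:genus}
For every $r$ there are a closed orientable manifold $N$ of Heegaard genus at most $5$ and a connected submanifold $M\subset N$ such that the fundamental group of every filling of $M$ has rank greater than $r$. In particular, every filling of $M$ has Heegaard genus greater than $r$.
\end{theorem}

The manifold $M$ will be the exterior of a non-separating surface, across which a handle of the Heegaard surface is carried back and forth in a prescribed pattern. A small generating set for a filling will let us sweep out this pattern in a few monotone pieces, with the crossings in the two directions always nearly balanced. We first find a pattern for which that is impossible.

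\begin{defin}
A {\em walk} is a function $h\colon\{1,\dots,\nu\}\to\mathbb Z$ with $|h(s+1)-h(s)|=1$. Partition its domain into at most $b$ intervals and put a token at one end of each. Move each token monotonically to the other end of its interval, moving one token one step at a time. This is a {\em $b$-schedule} if the sum of the values of $h$ at the tokens always stays within $b$ of its initial value.
\end{defin}

\begin{lemma}\label{lem:walk}
For every $b\geq1$ there is a walk with no $b$-schedule.
\end{lemma}

\begin{proof}
Concatenate $b$ blocks. The $k$th block rises from $0$ to $(3b)^k$ and falls back to $0$, and does so $n_k$ times. Choose $n_b,\dots,n_1$ in that order, with $n_k$ greater than the total number of steps in the blocks after the $k$th.

In a schedule, some block, say the $k$th, lies in a single interval. During one of its $n_k$ ascents, no token takes a step in a later block. During that ascent every other token is at rest or moves within earlier blocks, so its height changes by at most $(3b)^{k-1}$. The sum therefore changes by at least $(3b)^k-(b-1)(3b)^{k-1}>2b$.
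\end{proof}

The next lemma extracts an ordering from a generating set. Let $K$ be a field and let $R=K\langle x,y\rangle$ be the free associative algebra. Modules are left modules. The use of derivatives on a finite-dimensional subspace is borrowed from the theory of boundary link modules \cite{Fa}.

\begin{lemma}\label{lem:order}
For all $n,g$ there are words $d_1,\dots,d_n$ in $x,y$ with the following property. Let $H$ be a $K$-vector space with $n\leq\dim H<\infty$, let $l_j,m_j\in H$ for $1\le j\le n$, and suppose that the $R$-module
$$A=(R\otimes H)/(m_j-d_jl_j:1\leq j\leq n)$$
is generated by $g$ elements. Then the $m_j$ span a space of dimension at least $n-g$, and there are a total order $\prec$ on $\{1,\dots,n\}$ and a subspace $X\subset H$ with $\dim X\leq3g$ such that
\begin{equation}\label{eq:order}
l_j\in X+\spn\{m_i:i\prec j\}\quad\text{for all }j.
\end{equation}
\end{lemma}

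\begin{proof}
Let $\ell$ be large and let $k$ be the least integer with $2^k>(n\ell)^2$. Choose the $d_j$ of length $\ell$ so that, reading them cyclically, their $n\ell$ subwords of length $k$ are distinct. This is possible because, for random words and $k\leq\ell/2$, two given such subwords agree with probability $2^{-k}$.

Setting $x=y=0$ shows that the map $\mu\colon K^n\to H$, $e_j\mapsto m_j$, has cokernel of dimension at most $g$. So its kernel has dimension at most $g$ too. Let $X_0$ be a complement to its image, and choose an endomorphism $\Lambda$ of $K^n$ with $l_j-\mu\Lambda e_j\in X_0$. The module
$$A'=(R\otimes K^n)/(e_j-d_j\Lambda e_j)$$
satisfies $A'/R\ker\mu\cong A/RX_0$, so it is generated by $f=2g$ elements. It suffices to find an order and $X_1\subset K^n$ with $\dim X_1\leq f$ and $\Lambda e_j\in X_1+\spn\{e_i:i\prec j\}$. We can then take $X=X_0+\mu X_1$.

Let $V=K^n\otimes K^\ell$, with basis $e_{j,q}$, and label $e_{j,q}$ by the $q$th letter of $d_j$. Let $\pi_x,\pi_y$ be the coordinate projections given by the labels. Define $z\colon V\to V$ by $ze_{j,q}=e_{j,q+1}$ for $q<\ell$, and let $ze_{j,\ell}$ be the copy of $\Lambda e_j$ in the summand $q=1$. Then $z^\ell=\Lambda\otimes1$. For a subspace $C\subset V$ and an endomorphism $T$ put
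$$\df(T,C)=\dim\,(TC+C)/C.$$

\bigskip

{\bf Claim 1} There are subspaces $0=V_0\subset V_1\subset\dots\subset V_{n\ell}=V$ and $J\subset V$, with $\dim J\leq f$, such that $zV_{i+1}\subset V_i+J$ and $\df(\pi_x,V_i)\leq f$.

{\bf Proof of Claim 1:} The module $A'$ is the quotient of $\Phi=R\otimes V$ by the submodule generated by
$$E=\{v-x\,z\pi_xv-y\,z\pi_yv:v\in V\}.$$
Let $G\subset\Phi$ be the $K$-span of lifts of $f$ generators. Put $\Phi_0=0$ and $\Phi_{i+1}=G+E+x\Phi_i+y\Phi_i$. These subspaces increase and exhaust $\Phi$. Let $V_i=V\cap\Phi_i$.

Using $\Phi=V\oplus x\Phi\oplus y\Phi$, define
$$\bdd_x(v+x\phi+y\psi)=z\pi_xv+\phi,\qquad \bdd_y(v+x\phi+y\psi)=z\pi_yv+\psi.$$
Both vanish on $E$, and their sum $\bdd$ extends $z$. So $\bdd\Phi_{i+1}\subset\Phi_i+\bdd G$. By choosing increasing complements to the $V_i$ in the $\Phi_i$, we get a linear retraction $\Phi\to V$ carrying each $\Phi_i$ to $V_i$. Let $J$ be the image of $\bdd G$. Then $zV_{i+1}\subset V_i+J$.

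The subspace $V\cap(E+x\Phi_i+y\Phi_i)$ has codimension at most $f$ in $V_{i+1}$. For $v$ in it, $\bdd_xv\in\Phi_i$ and $\pi_xv-x\bdd_xv\in E$, so $\pi_xv\in V_{i+1}$. This bounds the defect. Deleting repeated terms preserves both properties and makes the chain reach $V$ in at most $n\ell$ steps. This proves the claim.

\bigskip

{\bf Claim 2} There are subspaces $0=U_0\subset\dots\subset U_n=V$, each spanned by basis vectors, and $J'\subset V$, with $\dim J'<(f+1)\ell$, such that $z^\ell U_s\subset U_{s-1}+J'$.

{\bf Proof of Claim 2:} Let $\sigma$ shift the index $q$ cyclically. Since $\sigma-z$ has rank at most $n$, we have $\df(\sigma^{-1},V_i)=\df(\sigma,V_i)\leq f+n$. Defect is subadditive under composition. So the coordinate projections $\pi_j=\sigma^{-j}\pi_x\sigma^j$, $0\leq j<k$, have defect at most $\eta=2k(f+n)$ on each $V_i$. By the choice of the words, their common eigenspaces are the coordinate axes.

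For a projection $\pi$ put $C^\pi=(C\cap\ker\pi)\oplus\pi C$. This operation preserves dimensions and inclusions, and $C^\pi$ is a $\pi$-invariant subspace of $C+\pi C$. If $T$ commutes with $\pi$, then $TC^\pi+C^\pi\subset(TC+C)^\pi$, so $\df(T,C^\pi)\leq\df(T,C)$.

Apply the operations for $\pi_0,\dots,\pi_{k-1}$ in turn to $V_{s\ell}$, and call the result $U_s$. It is invariant under every $\pi_j$, so it is spanned by basis vectors. The intersection $U_s\cap V_{s\ell}$ has codimension at most $k\eta$ in each. By Claim 1,
$$z^\ell V_{s\ell}\subset V_{(s-1)\ell}+J+zJ+\dots+z^{\ell-1}J.$$
So there is a suitable $J'$ of dimension at most $f\ell+2nk\eta$. Since $k=O(\log\ell)$, this is less than $(f+1)\ell$ once $\ell$ is large in terms of $n$ and $g$. This proves the claim.

\bigskip

Put $B_s=z^\ell U_{s-1}+U_{s-1}$ and $B_s'=z^\ell U_s+U_{s-1}$. Then $B_s\subset B_s'\subset B_{s+1}$ and $B_s'\subset B_s+J'$, so
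$$\sum_s\dim B_s'/B_s=\sum_s\big(\dim (B_s'\cap J')-\dim (B_s\cap J')\big)<(f+1)\ell.$$
The spaces $U_s,B_s,B_s'$ all split as direct sums over $q$. So some summand $K^n$ contributes at most $f$ to the left side. Work in that summand, and let $X_1$ be the sum of complements to the $B_s$ in the $B_s'$. By induction on $s$, $\Lambda U_s\subset U_{s-1}+X_1$ there. Order the $e_j$ by the first $U_s$ that contains them, breaking ties arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Fix $r$. Below, {\em bounded} and $O(1)$ refer to bounds that depend only on $r$. Given a walk $h$ on $\{1,\dots,\nu\}$, we construct $M\subset N$ so that if $M$ has a filling of rank at most $r$, then $h$ has a $b$-schedule with $b$ bounded. The theorem then follows from Lemma \ref{lem:walk}.

\medskip

{\bf Step 1.} {\em A family of manifolds.}

Let $\Sigma$ be a closed genus $3$ surface and let $\gamma_0,\gamma_1,\gamma_2$ be disjoint curves in it with connected complement. Choose a disk $D$ missing these curves, and disjoint disks $D_1,D_2$ in its interior. Replace each $D_i$ by a once-punctured torus $T_i$. Then $D$ becomes a genus $2$ surface $Y$ and $\Sigma$ becomes a genus $5$ surface $\Sigma^*$. We use two types of {\em slab}, each homeomorphic to $\Sigma^*\times I$.
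\begin{enumerate}
\item[(i)] The mapping cylinder of a homeomorphism of $\Sigma^*$ supported in $Y$. It contains a copy of $Y\times I$.
\item[(ii)] In $\Sigma\times I$, keep $D_2$ fixed and let $D_1$ travel around a loop that crosses one $\gamma_i$ once, in either direction, and misses $D_2$ and the other two curves. Replace the traces of $D_1,D_2$ by $T_1\times I$, $T_2\times I$. If $i=0$, call the slab a {\em crossing}.
\end{enumerate}
Stack slabs, inserting identity slabs so that the first and last are of type (i) and no two of type (ii) are adjacent. Combine adjacent slabs of type (i). Cap both ends with handlebodies in which the $\gamma_i$ bound disjoint disks. The result $N$ has Heegaard genus at most $5$.

These disks and the annuli $\gamma_i\times I$ form disjoint closed two-sided surfaces $F_0,F_1,F_2$, where at each passage of $D_1$ through $\gamma_i\times I$ a disk is replaced by a copy of $T_1$. Call this copy a {\em handle}. Let $M$ be the exterior of $F_0$. It is connected, it contains $F_1\cup F_2$, and its boundary consists of two copies $F_+,F_-$ of $F_0$.

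\medskip

{\bf Step 2.} {\em The module of a filling.}

Suppose that $P=M\cup J_+\cup J_-$ is a filling, with $\bdd J_\pm=F_\pm$, and that $\pi_1(P)$ has rank at most $r$. Use coefficients in $K=\mathbb Z/11$. Put $W_\pm=H_1(J_\pm)$, $W=W_+\oplus W_-$ and $\Omega=H_1(Y)$. Take bases $p,q$ of $H_1(T_1)$ and $a,b$ of $H_1(T_2)$ with $\langle p,q\rangle=\langle a,b\rangle=1$.

Intersection with $F_1,F_2$ maps $\pi_1(P)$ to the free group on $g_1,g_2$. Let $\tilde P$ be the associated cover. Let $\Gamma$ be the group algebra of this free group over $K$, and let $u\mapsto\bar u$ be its involution inverting group elements.

Let $O$ be the closed complement in $M$ of all the pieces $Y\times I$ and $T_i\times I$, and let $\tilde O$ be its preimage. Since $O$ is connected, the $\Gamma$-module $H_1(\tilde P,\tilde O)$ is a quotient of the first homology of $\tilde P$ relative to the preimage of a base point in $O$. The latter is generated by lifts of generators of $\pi_1(P)$. So $H_1(\tilde P,\tilde O)$ has $r$ generators.

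We compute it by excision and the Mayer--Vietoris sequence. The pieces are $J_\pm$, the $Y\times I$, and the $T_i\times I$ cut along $F_0$. They lift to $\tilde P$ and meet along copies of the $T_i$. The first and last $Y\times I$ have no homology relative to $O$. Every other piece, and every copy of $T_i$, meets $O$ in a non-empty connected set whose first homology maps to zero in it. So its relative $H_0$ vanishes and its relative $H_1$ is its absolute $H_1$.

Hence $H_1(\tilde P,\tilde O)$ is presented by $\Gamma\otimes W$ and a copy of $\Gamma\otimes\Omega$ for each level bounding a slab, with the following relations.
\begin{itemize}
\item At a slab other than a crossing, $v\in\Omega$ at the upper level equals $\phi(v)$ at the lower level. In type (i), $\phi$ is induced by an element of $Sp(4,\mathbb Z)$, which we may choose freely. In type (ii), $\phi=S(g_i^{\pm1})$, where $S(w)$ is the $\Gamma$-linear map that fixes $a,b$ and sends $p,q$ to $wp,wq$.
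\item At a crossing, $a$ and $b$ are unchanged. The classes $p,q$ at the lower level equal those of the corresponding handle on one of $F_\pm$. At the upper level they equal those of the corresponding handle on the other.
\item The first and last copies of $\Omega$ vanish.
\end{itemize}
Omit these last eight relations. The resulting module $\hat A$ has $r+8$ generators.

\medskip

{\bf Step 3.} {\em The choice of slabs.}

A stack without crossings can realize any $\phi$ in the group $\mathcal G$ generated by $Sp(4,\mathbb Z)$ and the $S(w)$. We check that, for $u\in\Gamma$ and $c$ a primitive integral class, $\mathcal G$ contains the $\Gamma$-linear map
$$\tau(c,u)\colon v\mapsto v+\langle v,c\rangle(u+\bar u)c\qquad(v\in\Omega).$$
Basis vectors not mentioned below are fixed. Let $\alpha(u)$ be the map $b\mapsto b+up$, $q\mapsto q+\bar ua$, and let $\beta$ be the map $a\mapsto a+p$, $q\mapsto q-b$. Both $\alpha(1)$ and $\beta$ are symplectic. Also $\alpha(w)=S(w)\alpha(1)S(w)^{-1}$ for group elements $w$, and $\alpha(u+u')=\alpha(u)\alpha(u')$. So every $\alpha(u)$ lies in $\mathcal G$. The commutator $(\alpha(u)\beta)^{-1}\beta\alpha(u)$ is the map $q\mapsto q+(u+\bar u)p$, which is $\tau(p,-u)$. Conjugating by $Sp(4,\mathbb Z)$ gives the rest.

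Define a homomorphism $\theta$ from $\Gamma$ to the $3\times3$ matrices over $R$ by
$$\theta(g_1)=\begin{pmatrix}2&0&0\\0&3&0\\0&0&5\end{pmatrix},\qquad
\theta(g_2)=\begin{pmatrix}0&0&1\\1&0&x\\0&1&y\end{pmatrix}.$$
Polynomials in $\theta(g_1)$ give the diagonal matrix units. Multiplying $\theta(g_2)$ by these gives $E_{13},E_{21},E_{32},xE_{23},yE_{33}$, so $\theta$ is onto. The inverses of $2,3,5$ in $K$ are $6,4,9$, so some polynomial $\kappa$ in $g_1$ has $\theta(\kappa)=I$ and $\theta(\bar\kappa)=0$. Replacing $u$ by $\kappa u$, we see that every matrix has the form $\theta(u+\bar u)$.

Put $n=14\nu$ and $g=9(r+8)$. Take $d_1,\dots,d_n$ from Lemma \ref{lem:order}, and choose $u_j$ with $\theta(u_j+\bar u_j)=d_jI$. Divide $\{1,\dots,n\}$ into $\nu$ consecutive {\em stages} of length $14$. When discussing one stage we number its indices $1,\dots,14$, and call $3,6,9,12$ {\em special}. Put
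$$c_3=c_9=a+p,\qquad c_6=c_{12}=b+q,$$
and otherwise put $c_j=a$ for $j$ odd and $c_j=b$ for $j$ even.

Now stack slabs realizing $\tau(c_1,u_1),\dots,\tau(c_n,u_n)$ in order. Put one crossing before the first stage, one after the last, and one between each two consecutive stages. Each stage then has a {\em bottom handle} and a {\em top handle} in $\bdd M$. Direct the crossings so that, if $h(s+1)>h(s)$, the top handle of stage $s$ lies on $F_-$ and the bottom handle of stage $s+1$ lies on $F_+$, and the reverse otherwise. This defines $M\subset N$, independently of the filling.

\medskip

{\bf Step 4.} {\em The ordering.}

Extend scalars in $\hat A$ along $\theta$. As an $R$-module the result has $g$ generators, and it is the sum of nine copies of the module $A$ presented like $\hat A$ but with $d_j$ in place of $u_j+\bar u_j$. So $A$ has $g$ generators.

Let $l_j$ be the class $c_j$ just below the $j$th map $\tau$, and introduce a generator $m_j=d_jl_j$. The relations for that map become
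$$v^{\rm above}=v^{\rm below}+\langle v,c_j\rangle m_j.$$
All relations other than $m_j=d_jl_j$ now have coefficients in $K$. They define a vector space $H$, and $A$ has the form in Lemma \ref{lem:order}.

To describe $H$, let $\xi_j$ be the class $a$ ($j$ odd) or $b$ ($j$ even) at the $j$th map, which does not change that class. Let $\xi_0$ be the initial $b$ and $\xi_{n+1}$ the final $a$. Then
\begin{equation}\label{eq:m}
m_j=\pm(\xi_{j+1}-\xi_{j-1}).
\end{equation}
Let $\Xi$ be the abstract vector space with basis $\xi_0,\dots,\xi_{n+1}$. By (\ref{eq:m}), another basis is $\xi_0,\xi_1,m_1,\dots,m_n$. Eliminating the remaining generators shows that $H$ is the quotient of $\Xi\oplus W$ by two relations for each stage:
\begin{equation}\label{eq:rel}
p''-p'=\pm m_6\pm m_{12},\qquad q''-q'=\pm m_3\pm m_9.
\end{equation}
Here $p',q'\in W$ come from the bottom handle and $p'',q''\in W$ from the top handle. We have $l_j=\xi_j$ unless $j$ is special, and
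\begin{equation}\label{eq:l}
\begin{aligned}
l_3&=\xi_3+p', & l_6&=\xi_6+q'\pm m_3,\\
l_{12}&=\xi_{12}+q'',\qquad & l_9&=\xi_9+p''\pm m_{12}.
\end{aligned}
\end{equation}
Since $F_0$ has genus $\nu+1$, we have $\dim W=2\nu+2$ and so $\dim H\geq n$. Lemma \ref{lem:order} gives an order $\prec$ and a subspace $X$ of bounded dimension satisfying (\ref{eq:order}). It also shows that the kernel of $\Xi\to H$ has bounded dimension.

\medskip

{\bf Step 5.} {\em The ordering is monotone on boundedly many intervals.}

Call $j$ a {\em minimum} if it precedes its neighbors $j\pm1$ in the order $\prec$. For each $j$ choose an element $\zeta_j=l_j-\sum_{i\prec j}\lambda_{ij}m_i$ of $X$. If $j\preceq j'$ and $j'$ is a minimum, then by (\ref{eq:m}) no $m_i$ in this sum involves $\xi_{j'}$.

For the non-special minima, regard $\zeta_j$ as an element of $\Xi$. The coefficients of the $\xi_{j'}$ in the $\zeta_j$ form a triangular matrix with unit diagonal. So these $\zeta_j$ are independent elements of the preimage of $X$, and their number is bounded.

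For special $j'$, the coefficient of $\xi_{j'}$ vanishes on $W$ and on every special $m_i$. By (\ref{eq:rel}) it defines a functional on $H$, and by (\ref{eq:l}) its value on $l_j$ is $\delta_{jj'}$. The same triangularity shows that the $\zeta_j$ for special minima are independent in $X$.

So there are boundedly many minima, and $\{1,\dots,n\}$ can be partitioned into boundedly many intervals on each of which $\prec$ is the usual order or its reverse. Call a stage {\em regular} if it lies in one of these intervals. All but boundedly many stages are regular.

\medskip

{\bf Step 6.} {\em The schedule.}

Order the regular stages by applying $\prec$ to their seventh indices. If $\prec$ is the usual order on a regular stage, call the bottom handle its {\em entrance}, the top handle its {\em exit}, and the indices $9,12$ {\em late}. If $\prec$ is the reverse order, interchange entrance and exit and call $3,6$ late. Either way the late indices follow the seventh in $\prec$. In an irregular stage call $9,12$ late.

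Both classes of an entrance lie in $X+\spn\{m_i:i\prec j\}$, where $j$ is the seventh index of the stage. This follows from (\ref{eq:order}), using in the first case
$$p'=l_3-l_1\pm m_2,\qquad q'=l_6-l_4\pm m_5\pm m_3,$$
and in the second
$$q''=l_{12}-l_{14}\pm m_{13},\qquad p''=l_9-l_{11}\pm m_{10}\pm m_{12}.$$

Each relation (\ref{eq:rel}) contains exactly one late $m_i$. So there is a linear map $\rho\colon H\to W$ that is the identity on $W$, sends each late $m_i$ to the appropriate $\pm(p''-p')$ or $\pm(q''-q')$, and kills $\xi_0,\xi_1$ and all other $m_i$. Let $X'\subset W$ be spanned by $\rho(X)$ and the classes of the handles of irregular stages. Its dimension is bounded. Applying $\rho$ gives:

\begin{quote}
$(*)$ Both classes of the entrance of a regular stage lie in the span of $X'$ and the classes of the handles of earlier regular stages.
\end{quote}

Take any initial segment of the regular stages. Let $i_\pm$ and $o_\pm$ count its entrances and exits on $F_\pm$. Each handle lies on $F_+$ or on $F_-$, so the classes of these handles span a subspace $U_+\oplus U_-\subset W_+\oplus W_-$.

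List the classes stage by stage. By $(*)$, whenever an entrance class enlarges the span, it also enlarges the intersection of the span with $X'$. This happens boundedly often, so
$$\dim U_\pm\leq2o_\pm+O(1).$$
On the other hand, the handles on $F_\pm$ span a symplectic subspace of $H_1(F_\pm)$ of dimension $2(i_\pm+o_\pm)$. Since $F_\pm$ bounds $J_\pm$, the kernel of $H_1(F_\pm)\to W_\pm$ is isotropic. So
$$\dim U_\pm\geq i_\pm+o_\pm.$$
Hence $i_\pm\leq o_\pm+O(1)$. But $i_++i_-=o_++o_-$, so $|i_+-o_+|$ is bounded.

The regular stages within each interval of Step 5 form an interval of $\{1,\dots,\nu\}$, which our order traverses monotonically. Let a token follow each traversal, and give each irregular stage a stationary token. By the directions chosen for the crossings, each step of a token passes through exactly one handle on $F_+$. That handle is an entrance if $h$ increases and an exit if $h$ decreases. So at all times the total change in height of the tokens is $i_+-o_++O(1)$, which is bounded. This is a $b$-schedule with $b$ bounded, as required.
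\end{proof}

\begin{cor}
There is no function $f$ such that every closed orientable $3$-manifold of Heegaard genus $g$ has a Fox list whose members have Heegaard genus at most $f(g)$. \qed
\end{cor}

The manifolds $M$ of Theorem \ref{thm:genus} have two boundary components, and the proof uses this. We do not know whether there are examples with connected boundary, or whether $5$ can be lowered to $2$.

\end{document}
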